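\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bk}{{\bf k}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bz}{{\bf 0}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title[Queue for defect profiles]
{A queue for the defect profiles
in $\boldsymbol{U_q(A^{(1)}_2)}$ zero range process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

Kuniba and Mangazeev determined the local distribution, density and currents
of second class particles around a finite cluster of first class particles
in the $U_q(A^{(1)}_2)$ zero range process.
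We give a short proof of their formulas.
After a rescaling of the Fock basis,
each matrix product operator is one step of a queue.
A single moment identity for this queue
controls the large volume limit and evaluates the profiles.
The proof also gives the joint law of all the sites
up to an exponentially small error.
\vspace{0.2cm}

\section{Introduction}\label{sec1}

The $U_q(A^{(1)}_2)$ zero range process (ZRP) \cite{KMMO}
is an integrable Markov process of two classes of particles on a ring.
It extends the one species model of \cite{P}.
Its stationary weights are traces of products of $q$-boson operators $X_{d,n}$,
one for each site,
where $d$ and $n$ count the first and the second class particles there \cite{KO}.

Kuniba and Mangazeev \cite{KM} fixed finitely many first class particles as
{\em defects}, gave the second class particles a fugacity $y$,
and sent the length $L$ of the ring to infinity.
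Their main result \cite[Th.4, 7, 9]{KM} gives the distribution, the density
and the currents of the second class particles at every site.
Their proof has three stages.
The trace is first reduced to a vacuum expectation value,
which takes an appendix on the exchange of limits and sums \cite[Lem.17--19]{KM}.
The limit of this expectation value is found by an induction \cite[Lem.14]{KM}.
A second induction evaluates the multiple sum that governs the decay away from the
defects \cite[Lem.16]{KM}.
The accompanying sum rule for the density
needs a third induction \cite[Lem.12]{KM}.
We know of no other proof in the literature.

In this paper we prove the same statements, for all the parameters
and defect patterns, without these steps.
The starting point is that in a suitably normalized basis $\{e_m\}$ one has
\begin{align*}
y^n e_m X_{d,n} \;\propto\;
\sum_{k=0}^m \phi(m-k|m)\,\pi_{k,d}(n)\, e_{k+d},
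\end{align*}
where $\phi(\,\cdot\,|m)$ and $\pi_{k,d}$ are probability distributions and the
omitted factor is independent of $m$ and $n$.
Thus a queue of length $m$ shrinks to length $k$,
emits a random number $n$, and receives $d$ new customers.
A trace becomes a sum of return probabilities of the queue.
When nobody arrives, the functions $(q^{-m};q)_j$ of the length $m$
are eigenfunctions of the step (Lemma \ref{le:mom}).
The case $j=1$ and Markov's inequality give the limit $L\to\infty$.
The general $j$ gives the profiles.

Let us record what is borrowed.
Turning a nonnegative matrix product into a hidden Markov chain
is a known device; see \cite{ABA} and,
for the version by a Doob transform used here, \cite{GI}.
Queues describe the stationary states of multispecies exclusion processes
\cite{A,FM,M} and of the colored $q$-boson process \cite{ANP}.
For the present model, the stochastic weight $\phi$
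and our normalizing factors already appear in the matrix elements of
$\sum_n y^nX_{d,n}$ computed in \cite[Lem.13]{KM}.
Lemma \ref{le:mom} is the factorial moment formula for the $q$-Hahn distribution,
for which we claim no novelty;
see \cite{OS} for the spectra of related chains.
The one-site averages in Section \ref{ss:I} and the telescoping in
Section \ref{ss:ex} are as in \cite{KM}, and
the defect-free formulas go back to \cite{BC,P}.
Our contribution is to pass to the queue {\em before} taking the limit,
and to draw both the limit and the formulas from its moments.
No result of the works cited in this paragraph is assumed in the proofs.

Section \ref{sec2} sets up the problem and Section \ref{sec3} states the results.
All the proofs are in Section \ref{sec4}.
Section \ref{sec5} lists some consequences.

We write $(z)_m=\prod_{j=0}^{m-1}(1-zq^j)$ and
$\binom{m}{l}_{\!q}=\frac{(q)_m}{(q)_l(q)_{m-l}}$,
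the latter being $0$ unless $0\le l\le m$.
Note that $(q^{-m})_j=0$ for $j>m\ge 0$.
The only identities we quote are the $q$-binomial theorem
and the $q$-Chu--Vandermonde sum \cite[(II.3), (II.4), (II.6)]{GR}.
For $|z|<1$ they read
\begin{align}
&\sum_{n\ge 0}\frac{(a)_n}{(q)_n}z^n=\frac{(az)_\infty}{(z)_\infty},
\qquad
(a)_j=\sum_{i=0}^j(-1)^iq^{\frac12 i(i-1)}\binom{j}{i}_{\!q}a^i,
\label{qbin}\\
&\sum_{j=0}^m\frac{q^j(a)_j}{(q)_j(z)_j}\,(q^{-m})_j
=\prod_{k=0}^{m-1}\frac{a-zq^k}{1-zq^k}.
\label{qcv}
\end{align}

\section{$U_q(A^{(1)}_2)$ zero range process with defects}\label{sec2}

This section recalls the definitions of \cite[Sec.2--4]{KM}.
We fix $0<q,\mu,y<1$ and set
\begin{align*}
g_m=\frac{(\mu)_m}{(q)_m},\qquad
\Lambda=\frac{(\mu y)_\infty}{(y)_\infty},\qquad
\eta_j=\frac{(y)_j}{(\mu y)_j}.
\end{align*}
Then $1=\eta_0>\eta_1>\eta_2>\cdots>\Lambda^{-1}$.

\subsection{Hopping rates and stationary weights}
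A site is in the state $(d,n)$ if it holds
$d$ first class and $n$ second class particles.
The dynamics superposes a right moving $(+)$ and a left moving $(-)$ process.
In these, a group consisting only of $l$ second class particles,
$1\le l\le n$, leaves the site with the rates
\begin{align}\label{rate}
w_-(l|d,n)=\frac{(q)_{l-1}}{(\mu q^{d+n-l})_l}\binom{n}{l}_{\!q},
\qquad
w_+(l|d,n)=q^{dl}\mu^{l-1}w_-(l|d,n).
\end{align}
The rates of the other jumps will not be needed.

The $q$-bosons act on the row vectors $\langle m|$ $(m\ge 0)$ by
\begin{align}\label{qb}
\langle m|\bb=(1-q^m)\langle m-1|,\qquad
\langle m|\bc=\langle m+1|,\qquad
\langle m|\bk=q^m\langle m|.
\end{align}
Let $Q_{uu}$ be the coefficient of $\langle u|$ in $\langle u|Q$, and
$\Tr\,Q=\sum_{u\ge 0}Q_{uu}$. Put
\begin{align}\label{X}
X_{d,n}=\frac{(\mu)_{d+n}}{(q)_d(q)_n}
\Bigl(\sum_{l\ge 0}g_l\bb^l\Bigr)\bk^n\bc^d,
\qquad
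A_d=\sum_{n\ge 0}y^nX_{d,n}.
\end{align}
By \cite[eq.(42)]{KO}, $\Tr(X_{d_1,n_1}\cdots X_{d_L,n_L})$ is the stationary
weight of a configuration with at least one second class particle.
This fact motivates the definitions below and plays no role in the proofs.

Divergent traces are regularized by a projection $Q\mapsto Q'$.
A word in $\bb,\bc,\bk$ with equally many $\bb$'s and $\bc$'s
is a polynomial in $\bk$ by (\ref{qb}), and the prime deletes its constant term.
Any other word has zero diagonal, and the prime sends it to $0$.
Series of words are treated term by term.
In particular
\begin{align}\label{prime}
\Tr\,Q'=\Tr\,Q\quad\text{for every word $Q$ containing the letter $\bk$}.
\end{align}

\subsection{Formulation of the problem}
Fix $d_1,\ldots,d_s\in\Z_{\ge 0}$, the numbers of defects at the sites
$1,\ldots,s$.
Set $d_r=0$ for the other $r\in\Z$ and $D=d_1+\cdots+d_s$.
With $Z_L=\Tr(A_{d_1}\cdots A_{d_L})'$,
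the probability of $n$ second class particles at the site $r$ is defined as
\begin{align}
P(r,n)&=\lim_{L\to\infty}\frac{y^n}{Z_L}
\Tr\bigl(A_{d_1}\cdots A_{d_{r-1}}X_{d_r,n}A_{d_{r+1}}\cdots A_{d_L}\bigr)'
&&(r\ge 1),
\label{Ppos}\\
P(r,n)&=\lim_{L\to\infty}\frac{y^n}{Z_L}
\Tr\bigl(X_{0,n}A_0^{|r|}A_{d_1}\cdots A_{d_s}A_0^{L-|r|-s-1}\bigr)'
&&(r\le 0).
\label{Pneg}
\end{align}
The existence of the limits is part of what we prove.
The density and the currents are defined by
\begin{align}\label{obs}
\rho(r)=\sum_{n\ge 0}nP(r,n),\qquad
J(r)_\pm=\sum_{n\ge l\ge 1}l\,w_\pm(l|d_r,n)P(r,n).
\end{align}

\section{Density and currents: Main results}\label{sec3}

Introduce the functions
\begin{align}\label{fh}
f(z)=\sum_{k\ge 0}\frac{zq^k}{1-zq^k},\qquad
h(z)=z\frac{df}{dz}=\sum_{l\ge 1}\frac{lz^l}{1-q^l}.
\end{align}
The profiles will be compared with the defect-free values
\begin{align*}
P(n)=\Lambda^{-1}g_ny^n,\qquad \rho=f(y)-f(\mu y),\qquad
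J_+=\mu^{-1}h(\mu y),\qquad J_-=h(y).
\end{align*}
The defects enter through
\begin{align}
\phi(l|m)&=y^l\frac{(\mu)_l(y)_{m-l}}{(\mu y)_m}\binom{m}{l}_{\!q}
\qquad(0\le l\le m),
\label{phi}\\
G^{(r)}_m&=\sum_{\substack{l_1,\ldots,l_r\ge 0\\ l_1+\cdots+l_r+m=d_1+\cdots+d_r}}
\prod_{i=1}^r\phi(l_i|d_1+\cdots+d_{i-1}-l_1-\cdots-l_{i-1}),
\label{G}
\end{align}
where $\phi(l|m)=0$ outside the indicated range.
The number $G^{(r)}_m$ is denoted by $G_{0,m}(d_1,\ldots,d_r)$ in \cite{KM}.
It vanishes unless $d_r\le m\le d_1+\cdots+d_r$,
and sums over $m$ containing it are taken over this range.
The next four statements are \cite[Th.4, 7, 9 and Prop.10]{KM}.

\begin{theorem}\label{th:I}
Inside the cluster $(1\le r\le s)$ one has
\begin{align}
P(r,n)&=y^n\frac{(q^{d_r}\mu)_n(y)_\infty}{(q)_n(\mu y)_\infty}
\sum_m G^{(r)}_m q^{n(m-d_r)}\frac{(\mu y)_m}{(y)_{m-d_r}},
\label{PI}\\
\rho(r)-\rho&=\sum_m G^{(r)}_m
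\Bigl(\sum_{k=0}^{m-1}\frac{\mu yq^k}{1-\mu yq^k}
-\sum_{k=0}^{m-d_r-1}\frac{yq^k}{1-yq^k}\Bigr),
\label{RI}\\
J(r)_+-J_+&=-\sum_m G^{(r)}_m\sum_{k=0}^{m-1}\frac{yq^k}{(1-\mu yq^k)^2},
\label{JIp}\\
J(r)_--J_-&=-\sum_m G^{(r)}_m\sum_{k=0}^{m-d_r-1}\frac{yq^k}{(1-yq^k)^2}.
\label{JIm}
\end{align}
\end{theorem}

\begin{theorem}\label{th:II}
To the right of the cluster $(r>s)$ one has, with $y_+=\mu y$ and $y_-=y$,
\begin{align}
P(r,n)&=P(n)\sum_m G^{(s)}_m\sum_{0\le i\le j\le m}
(-1)^iq^{\frac12 i(i-1+2n)+j}\frac{(q^{-m})_j}{(q)_i(q)_{j-i}}
\eta_i^{-1}\eta_j^{r-s},
\label{PII}\\
\rho(r)-\rho&=\sum_m G^{(s)}_m\sum_{j=1}^m
\frac{q^j(q^{-m})_j\eta_j^{r-s}}{1-q^j}
\Bigl(\frac{1}{(y)_j}-\frac{1}{(\mu y)_j}\Bigr),
\label{RII}\\
J(r)_\pm-J_\pm&=\sum_m G^{(s)}_m\sum_{j=1}^m
\frac{q^j(q^{-m})_j\eta_j^{r-s}}{(1-q^j)(y_\pm)_j}
\sum_{k=0}^{j-1}\frac{yq^k}{1-y_\pm q^k}.
\label{JII}
\end{align}
\end{theorem}

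\begin{theorem}\label{th:III}
To the left of the cluster $(r\le 0)$ one has
$P(r,n)=P(n)$, $\rho(r)=\rho$ and $J(r)_\pm=J_\pm$.
\end{theorem}

\begin{proposition}\label{pr:ex}
The density obeys the sum rule $\sum_{r\in\Z}(\rho(r)-\rho)=-D$.
\end{proposition}

\section{Derivation from the queue}\label{sec4}

\subsection{Preliminary}

\begin{lemma}\label{le:mom}
For all $j,m\ge 0$,
\begin{align*}
\sum_{l=0}^m\phi(l|m)\,(q^{-(m-l)})_j=\eta_j\,(q^{-m})_j .
\end{align*}
In particular $(j=0)$, $\phi(\,\cdot\,|m)$ is a probability distribution.
\end{lemma}

\begin{proof}
For $j=0$, use (\ref{qbin}) to compare the coefficients of $t^m$ in
\begin{align*}
\frac{(\mu yt)_\infty}{(yt)_\infty}\,\frac{(yt)_\infty}{(t)_\infty}
=\frac{(\mu yt)_\infty}{(t)_\infty}.
\end{align*}
For $j>m$ both sides vanish.
For $j\le m$ only the terms $l\le m-j$ survive.
From (\ref{phi}) and
$(q^{-k})_j=(-1)^jq^{\frac12 j(j-1)-kj}(q)_k/(q)_{k-j}$, they are
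\begin{align*}
\phi(l|m)\,(q^{-(m-l)})_j
=\eta_j\,(q^{-m})_j\;\Bigl(\phi(l|m-j)\big|_{y\to q^jy}\Bigr).
\end{align*}
The last factor sums to $1$ by the case $j=0$.
\end{proof}

By (\ref{qbin}), another probability distribution, on $n\in\Z_{\ge 0}$,
is given for $k,d\ge 0$ by
\begin{align}\label{pi}
\pi_{k,d}(n)=(q^ky)^n\frac{(q^d\mu)_n}{(q)_n}
\frac{(q^ky)_\infty}{(q^{k+d}\mu y)_\infty}
=\Lambda^{-1}y^nq^{kn}\frac{(q^d\mu)_n}{(q)_n}\frac{(\mu y)_{k+d}}{(y)_k}.
\end{align}
Note that $\pi_{0,0}(n)=P(n)$.

The {\em queue} is the following Markov chain $M_0,M_1,\ldots$ on $\Z_{\ge 0}$.
At step $r$, exactly $l$ of the $M_{r-1}$ customers leave with probability
$\phi(l|M_{r-1})$.
Let $K_r$ be the number that remain.
Then $d_r$ customers arrive, so that $M_r=K_r+d_r$.
Given the whole path, let $N_1,N_2,\ldots$ be independent,
$N_r$ having the law $\pi_{K_r,d_r}$.
We write $\PP_u$ and $\EE_u$ for the probability and the expectation when $M_0=u$,
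and omit the index when $u=0$.
The definition (\ref{G}) says precisely that
\begin{align}\label{GM}
G^{(r)}_m=\PP(M_r=m).
\end{align}
Since nobody arrives after step $s$, Lemma \ref{le:mom} gives
\begin{align}\label{decay}
\EE_u\,(q^{-M_r})_j=\eta_j^{r-s}\,\EE_u\,(q^{-M_s})_j\qquad(r\ge s).
\end{align}

For $L\ge s$ and $\bn=(n_1,\ldots,n_L)\in\Z_{\ge 0}^L$ set
$\bN=(N_1,\ldots,N_L)$ and
\begin{align*}
C_L=\Lambda^Ly^{-D}g_{d_1}\cdots g_{d_s},\qquad
W(\bn)=C_L^{-1}y^{n_1+\cdots+n_L}X_{d_1,n_1}\cdots X_{d_L,n_L}.
\end{align*}

\begin{lemma}\label{le:path}
For every $u\ge 0$ one has $W(\bn)_{uu}=\PP_u(\bN=\bn,\,M_L=u)$.
\end{lemma}

\begin{proof}
From (\ref{qb}), (\ref{X}) and $(\mu)_{d+n}=(\mu)_d(q^d\mu)_n$ we have
\begin{align*}
\langle m|X_{d,n}=g_d\frac{(q^d\mu)_n}{(q)_n}
\sum_{k=0}^m g_{m-k}\frac{(q)_m}{(q)_k}q^{kn}\langle k+d|.
\end{align*}
In the basis $e_m=\frac{y^m}{(\mu y)_m}\langle m|$ this becomes
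\begin{align*}
y^ne_mX_{d,n}
&=g_dy^{-d}\sum_{k=0}^m
\Bigl[g_{m-k}y^{m-k}\frac{(q)_m(y)_k}{(q)_k(\mu y)_m}\Bigr]
\Bigl[y^nq^{kn}\frac{(q^d\mu)_n(\mu y)_{k+d}}{(q)_n(y)_k}\Bigr]e_{k+d}\\
&=g_dy^{-d}\Lambda\sum_{k=0}^m\phi(m-k|m)\,\pi_{k,d}(n)\,e_{k+d}.
\end{align*}
The last sum is one step of the queue, and
the $L$ prefactors multiply to $C_L$.
Rescaling a basis does not change diagonal entries.
\end{proof}

\subsection{Large volume limit}

\begin{proposition}\label{pr:lim}
For any fixed $d_1,\ldots,d_s\ge 0$, as $L\to\infty$,
\begin{align}\label{tv}
\sum_{\bn\in\Z_{\ge 0}^L}\bigl|\Tr\,W(\bn)'-\PP(\bN=\bn)\bigr|=O(L\eta_1^L).
\end{align}
\end{proposition}

\begin{proof}
For $\bn\ne\bz$, (\ref{prime}) and Lemma \ref{le:path} give
$\Tr\,W(\bn)'=\sum_{u\ge 0}\PP_u(\bN=\bn,M_L=u)$.
For every $\bn$ we also have
$\PP(\bN=\bn)=W(\bn)_{00}+\PP(\bN=\bn,M_L\ge 1)$.
Hence the LHS of (\ref{tv}) is at most
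\begin{align}\label{three}
\PP(M_L\ge 1)+\sum_{u\ge 1}\PP_u(\bN\ne\bz,\,M_L=u)
+\bigl|\Tr\,W(\bz)'-W(\bz)_{00}\bigr|.
\end{align}

Markov's inequality, (\ref{decay}) with $j=1$, and $M_s\le u+D$ yield
\begin{align}\label{markov}
\PP_u(M_L\ge m)\le\frac{\EE_u[q^{-M_L}-1]}{q^{-m}-1}
\le\frac{q^{m-u-D}}{1-q}\,\eta_1^{L-s}\qquad(m\ge 1).
\end{align}
So the first term of (\ref{three}) is $O(\eta_1^L)$.

For the second term, note from (\ref{pi}) that
$1-\pi_{k,d}(0)\le 1-(q^ky)_\infty\le q^k/(1-q)$.
Only $D$ customers ever arrive, so on a path with $M_L=u$
we have $K_r\ge u-D$ for all $r\le L$.
Given such a path, the probability of $\bN\ne\bz$ is therefore at most
$Lq^{u-D}/(1-q)$.
By (\ref{markov}) with $m=u$, the second term is at most
\begin{align*}
\sum_{u\ge 1}\frac{Lq^{u-D}}{1-q}\cdot\frac{q^{-D}}{1-q}\,\eta_1^{L-s}
=O(L\eta_1^L).
\end{align*}

For the third term, expand $X_{d_1,0}\cdots X_{d_L,0}$ by (\ref{X}).
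Each word has $D$ letters $\bc$,
so only the choices $\bb^{l_1},\ldots,\bb^{l_L}$ with $l_1+\cdots+l_L=D$ contribute.
There are at most $L^D$ of them.
Each gives a word of length $2D$ with the coefficient $\prod_i g_{d_i}g_{l_i}$.
As $g_0=1$, these words and coefficients lie in a finite set independent of $L$.
Thus the third term is $O(L^D\Lambda^{-L})$,
which is $O(\eta_1^L)$ because $\Lambda^{-1}<\eta_1$.
\end{proof}

Summing over all $\bn$ shows $Z_L/C_L\to 1$.
Summing over those $\bn$ with $n_r=n$ then shows that
the limit (\ref{Ppos}) exists and equals
\begin{align}\label{mix}
P(r,n)=\PP(N_r=n)=\EE\,\pi_{K_r,d_r}(n)\qquad(r\ge 1).
\end{align}

\subsection{Proof of Theorem \ref{th:I}}\label{ss:I}
Since $K_r=M_r-d_r$, the formula (\ref{PI}) is (\ref{mix})
written out with (\ref{pi}) and (\ref{GM}).

It remains to take averages in $\pi_{k,d}$.
Put $z=q^ky$ and $a=q^d\mu$.
By (\ref{qbin}) the mean of $\pi_{k,d}$ is
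$z\partial_z\log\frac{(az)_\infty}{(z)_\infty}=f(z)-f(az)$.
From (\ref{rate}) we have
$w_-(l|d,n)\pi_{k,d}(n)=\frac{z^l}{1-q^l}\pi_{k,d}(n-l)$
and $w_+=\mu^{-1}a^lw_-$.
Summing over $n$ first and using (\ref{fh}), we obtain
\begin{equation}\label{ave}
\begin{split}
\sum_{n\ge 0}n\,\pi_{k,d}(n)&=f(q^ky)-f(q^{k+d}\mu y),\\
\sum_{n\ge l\ge 1}l\,w_+(l|d,n)\pi_{k,d}(n)&=\mu^{-1}h(q^{k+d}\mu y),\\
\sum_{n\ge l\ge 1}l\,w_-(l|d,n)\pi_{k,d}(n)&=h(q^ky).
\end{split}
\end{equation}
For a variable $0<z<1$ set
\begin{align*}
S_m(z)=\sum_{k=0}^{m-1}\frac{1}{1-zq^k},\qquad
\dot S_m(z)=\frac{dS_m}{dz}=\sum_{k=0}^{m-1}\frac{q^k}{(1-zq^k)^2}.
\end{align*}
Then $f(q^mz)=f(z)-S_m(z)+m$ and $h(q^mz)=h(z)-z\dot S_m(z)$.
So (\ref{obs}), (\ref{mix}) and (\ref{ave}) give, for every $r\ge 1$,
\begin{align}
\rho(r)-\rho&=\EE\,S_{M_r}(\mu y)-\EE\,S_{K_r}(y)-d_r,
\label{RS}\\
J(r)_+-J_+&=-y\,\EE\,\dot S_{M_r}(\mu y),\qquad
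J(r)_--J_-=-y\,\EE\,\dot S_{K_r}(y).
\label{JS}
\end{align}
By (\ref{GM}) these are (\ref{RI})--(\ref{JIm}). \qed

\subsection{Proof of Theorem \ref{th:II}}\label{ss:II}
For $r>s$ we have $d_r=0$ and $K_r=M_r$.
By (\ref{GM}) and (\ref{decay}),
\begin{align}\label{mode}
\EE\,(q^{-M_r})_j=\eta_j^{r-s}\sum_m G^{(s)}_m(q^{-m})_j .
\end{align}
So we only have to expand the functions of $M_r$ in
(\ref{mix}), (\ref{RS}) and (\ref{JS}) in terms of $(q^{-M_r})_j$.
The two expansions we need are read off from (\ref{qcv}).
Its coefficient of $a^i$ at $z=0$, found by (\ref{qbin}),
and its derivative in $a$ at $a=1$ are
\begin{align}
\delta_{m,i}&=\sum_{j\ge i}
\frac{(-1)^iq^{\frac12 i(i-1)+j}}{(q)_i(q)_{j-i}}\,(q^{-m})_j,
\label{ex1}\\
S_m(z)&=-\sum_{j\ge 1}\frac{q^j}{(1-q^j)(z)_j}\,(q^{-m})_j.
\label{ex2}
\end{align}
Both sums stop at $j=m$.

By (\ref{pi}) and (\ref{mix}),
$P(r,n)=P(n)\sum_i q^{ni}\eta_i^{-1}\,\EE\,\delta_{M_r,i}$.
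Inserting (\ref{ex1}) and (\ref{mode}) gives (\ref{PII}).
In the same way (\ref{ex2}) and (\ref{mode}) give
\begin{align}\label{ES}
\EE\,S_{M_r}(z)=-\sum_m G^{(s)}_m\sum_{j=1}^m
\frac{q^j(q^{-m})_j\eta_j^{r-s}}{(1-q^j)(z)_j}.
\end{align}
This turns (\ref{RS}) into (\ref{RII}).
Since
$\frac{d}{dz}\frac{1}{(z)_j}=\frac{1}{(z)_j}\sum_{k=0}^{j-1}\frac{q^k}{1-zq^k}$,
its derivative turns (\ref{JS}) into (\ref{JII}). \qed

\subsection{Proof of Theorem \ref{th:III}}\label{ss:III}
Apply Proposition \ref{pr:lim} to the pattern $(0,\ldots,0,d_1,\ldots,d_s)$
with $|r|+1$ zeros in front.
It has the same constant $C_L$,
and the numerator in (\ref{Pneg}) prescribes $n$ particles at its first site.
The queue starts empty, so this numerator divided by $C_L$
tends to $\pi_{0,0}(n)=P(n)$.
As $Z_L/C_L\to 1$, we get $P(r,n)=P(n)$.
The density and the currents are the case $k=d=0$ of (\ref{ave}). \qed

\subsection{Proof of Proposition \ref{pr:ex}}\label{ss:ex}
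Apply Lemma \ref{le:mom} to each term of (\ref{ex2}) with $z=y$.
Since $\eta_j/(y)_j=1/(\mu y)_j$, we find
$\EE\,S_{K_r}(y)=\EE\,S_{M_{r-1}}(\mu y)$.
Hence (\ref{RS}) telescopes, and $S_0=0$ leaves
\begin{align*}
\sum_{r=1}^R(\rho(r)-\rho)=\EE\,S_{M_R}(\mu y)-D\qquad(R>s).
\end{align*}
The expectation tends to $0$ as $R\to\infty$ by (\ref{ES}).
The sites $r\le 0$ contribute nothing by Theorem \ref{th:III}. \qed

\section{Discussion}\label{sec5}

We have derived the profiles of \cite{KM} from a change of basis
(Lemma \ref{le:path}) and a moment identity (Lemma \ref{le:mom}).
Along the way Proposition \ref{pr:lim} gave more than one-site probabilities.
It identifies the joint law of all the $L$ occupation numbers with that of
$(N_1,\ldots,N_L)$, up to $O(L\eta_1^L)$ in total variation.

The queue also explains the shape of the formulas.
It was remarked in \cite[Sec.6.1]{KM} that an intuitive reason was lacking
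for the defects to affect only the sites on their right.
In terms of the stationary measure the reason is that the queue runs
from left to right and, with high probability,
is empty long before it has gone around the ring.
The decay rate $\eta_j=\phi(0|j)$ is the probability that
a queue of length $j$ loses nobody in one step.
Finally, $M_r$ cannot increase for $r>s$.
So (\ref{RS}) and (\ref{JS}) show that $\rho(r)$ and $J(r)_\pm$
approach their defect-free values monotonically from below in this region,
although the terms of (\ref{RII}) and (\ref{JII}) alternate in sign.

Like the theorems of \cite{KM}, our statements concern the grand canonical
ensemble with finitely many defects.
We have not treated the canonical ensemble or
a positive density of first class particles.

\begin{thebibliography}{99}

\bibitem{ANP}
A.~Aggarwal, M.~Nicoletti and L.~Petrov,
Colored interacting particle systems on the ring:
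Stationary measures from Yang--Baxter equation,
arXiv:2309.11865.

\bibitem{A}
O.~Angel,
The stationary measure of a 2-type totally asymmetric exclusion process,
J. Combin. Theory Ser. A {\bf 113} (2006) 625--635.

\bibitem{ABA}
F.~Angeletti, E.~Bertin and P.~Abry,
Matrix product representation and synthesis for random vectors:
Insight from statistical physics,
arXiv:1203.4500.

\bibitem{BC}
G.~Barraquand and I.~Corwin,
The $q$-Hahn asymmetric exclusion process,
Ann. Appl. Probab. {\bf 26} (2016) 2304--2356.

\bibitem{FM}
P.~A.~Ferrari and J.~B.~Martin,
Stationary distributions of multi-type totally asymmetric exclusion processes,
Ann. Probab. {\bf 35} (2007) 807--832.

\bibitem{GI}
D.~Gabrielli and F.~Iacovissi,
Mixtures, Markov bridges and the matrix product ansatz,
arXiv:2509.16455.

\bibitem{GR}
G.~Gasper and M.~Rahman,
{\em Basic hypergeometric series}, 2nd ed.,
Cambridge Univ. Press (2004).

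\bibitem{KM}
A.~Kuniba and V.~V.~Mangazeev,
Density and current profiles in $U_q(A^{(1)}_2)$ zero range process,
Nucl. Phys. B {\bf 922} (2017) 148--185.
Statements are numbered as in arXiv:1705.10979.

\bibitem{KMMO}
A.~Kuniba, V.~V.~Mangazeev, S.~Maruyama and M.~Okado,
Stochastic $R$ matrix for $U_q(A^{(1)}_n)$,
Nucl. Phys. B {\bf 913} (2016) 248--277.

\bibitem{KO}
A.~Kuniba and M.~Okado,
Matrix product formula for $U_q(A^{(1)}_2)$-zero range process,
J. Phys. A: Math. Theor. {\bf 50} (2017) 044001.

\bibitem{M}
J.~B.~Martin,
Stationary distributions of the multi-type ASEP,
arXiv:1810.10650.

\bibitem{OS}
S.~Odake and R.~Sasaki,
Markov chains generated by convolutions of orthogonality measures,
arXiv:2106.04082.

\bibitem{P}
A.~M.~Povolotsky,
On the integrability of zero-range chipping models with factorized steady states,
J. Phys. A: Math. Theor. {\bf 46} (2013) 465205.

\end{thebibliography}

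\end{document}
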